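\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{{\bf e}}
\newcommand{\bt}{{\bf t}}
\newcommand{\br}{{\bf r}}
\newcommand{\bb}{{\bf b}}
\newcommand{\hr}{\hat{\bf r}}
\newcommand{\et}{({\bf e}\cdot{\bf t})}

\begin{document}

\title{Photoionization with excitation of two-electron atoms through order $\omega^{-3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand the ratios $R_{n\ell}$ of photoionization with and without excitation at large photon energy $\omega$, keeping all terms through $\omega^{-3/2}$. The result holds for any bound $S$ state of a two-electron atom or ion. Its coefficients are radial integrals of the initial wave function and of its derivative with respect to the interelectron distance, both taken with one electron at the nucleus. For final $s$ and $p$ states the $1/\omega$ coefficients contain terms absent from the existing theory. The $\omega^{-3/2}$ term has two sources: the Stobbe factor at the local energy of the photoelectron, and the dipole interaction with the ion at large distances. At large nuclear charge both corrections to the $2s$ ratio have signs opposite to those found earlier. Our equations reproduce the known expansion of the total cross section and published numerical values for the main photoline.
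\end{abstract}
\maketitle

\section{Introduction}

A photon that ionizes a two-electron atom can leave the ion in an excited state $n\ell$. For an atom in its ground state this requires interaction between the electrons, so the ratios
\begin{equation}
R_{n\ell}(\omega)=\sigma_{n\ell}(\omega)/\sigma_{10}(\omega)
\end{equation}
are a direct measure of correlation. For helium the sums $R_n=\sum_\ell R_{n\ell}$ have been measured up to 900~eV \cite{W}. Close-coupling calculations exist for helium and light ions \cite{KB}.

As $\omega\to\infty$ only $s$ states survive. Their ratios tend to the {\em shake-up} limits, which are fixed by the wave function at the electron--nucleus coalescence \cite{KS,DS,Ab}. The approach to these limits was studied by Drukarev, Liverts, Amusia, Krivec and Mandelzweig \cite{D}. Following \cite{DT,DStr}, they added a kinematical correction and separate corrections for the {\em initial state} and {\em final state interactions} (ISI and FSI). To our knowledge this remains the most detailed analytic theory of the individual channels with correlated wave functions.

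More is known about two related quantities. The expansion of the cross section summed over all final states follows from that of the Bethe logarithm integrand, obtained by Forrey and Hill \cite{FH} and recently extended by Si\l kowski \cite{Sil}. The main line $\sigma_{10}$ has been calculated at all nonrelativistic energies to first order in the inverse nuclear charge $1/Z$ \cite{MNP}. Neither result gives the distribution over excited states.

Here we derive that distribution in the form
\begin{equation}
R_{n\ell}=A_n\delta_{\ell0}+\frac{B_{n\ell}+\mu C_{n\ell}}{k^2}+O(k^{-4}),
\qquad k=\sqrt{2\omega},\quad \mu=\frac{\pi Z}{k}.
\label{main}
\end{equation}
We use atomic units and keep $Z$ and $n$ fixed. Throughout the paper $O(k^{-4})$ may include powers of $\ln k$. The coefficients are given by Eqs.~(\ref{Rs}), (\ref{Rp}) and (\ref{Rl}), with no expansion in $1/Z$.

The result goes beyond \cite{D} in two ways. First, it completes the order $k^{-2}$. The three corrections of \cite{D} omit several terms of that order, which change $B_{n0}$ and $B_{n1}$. Second, it gives the whole term of order $k^{-3}$, of which only the kinematical part was known. We also obtain the angular distribution for the $p$ states.

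We follow the photoelectron through three regions. It is created at distances of order $1/k$ from the nucleus. There the other electron feels the charge $Z-1$, and the absorption amplitude can be found with exact Coulomb functions. It then crosses the atom, where an eikonal expansion applies. Finally it reaches distances of order $k$, where the time of flight is comparable to the periods of the ion. This last region contributes at order $k^{-3}$.

Several ingredients are known. The role of the coalescence singularity and of the Stobbe factor is discussed in \cite{SDP}. A shift of the energy by the potential at the nucleus is familiar from screening theory \cite{Rose,PT}; here the shift becomes an operator. The logarithmic FSI operator is that of \cite{DStr}. Corrections to the eikonal approximation, and nonanalytic terms due to a dipole tail, are known in scattering theory \cite{Wal,BJ}.

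We work in the nonrelativistic dipole approximation. The method is that of matched asymptotic expansions. The order of the remainder is established by power counting in Sec.~\ref{omit}, and we give no rigorous bound on its size.

\section{General equations}

The Hamiltonian is $H=h_1+h_2+V$, with $h_i=-\Delta_i/2-Z/r_i$ and $V=1/r_{12}$. The initial state $\Psi(r_1,r_2,r_{12})$ is a real normalized singlet or triplet $S$ state of energy $E_0$. The polarization vector $\be$ is real. We write
$$
\br_1=x\bt,\quad |\bt|=1,\quad \br_2=\br,\quad \tau=\bt\cdot\hr,\quad h=h_2 .
$$

The cross section equals $2\pi/(c\omega)$ times the outgoing flux of the solution of
$(E_0+\omega+i0-H)\Phi=\be\cdot(\nabla_1+\nabla_2)\Psi$.
Subtract from $\Phi$ the square-integrable function $\omega^{-1}\be\cdot(\nabla_1+\nabla_2)\Psi$. Since $V$ commutes with the total momentum, the rest is $\Phi_1\pm P_{12}\Phi_1$, where $P_{12}$ exchanges the electrons and
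\begin{equation}
(E_0+\omega+i0-H)\Phi_1=-\frac Z\omega\,\frac{\et}{x^2}\,\Psi .
\label{src}
\end{equation}
We calculate the part of $\Phi_1$ in which electron 1 leaves. The exchange part is treated in Sec.~\ref{omit}.

Where the source in Eq.~(\ref{src}) is smooth, expansion in $(H-E_0)/\omega$ gives a decaying solution with no flux. Fast waves therefore start only at the singularities. The one at $r_{12}=0$ conserves the total momentum of the pair, and the one at $r=0$ gives no large momentum to electron 1. Thus the wave we need starts at $x=0$.

Only the following functions will enter the result:
\begin{equation}
\phi(r)=\Psi(0,r,r),\qquad
\chi(r)=\frac{\partial\Psi}{\partial r_{12}}(0,r,r),\qquad
\theta=\frac32\phi-\chi .
\end{equation}
Let $\psi_{n\ell}(r)$ be the radial functions of the ion, with energies $\epsilon_n=-Z^2/2n^2$. We put
\begin{equation}
[g]_{n\ell}=\int_0^\infty\psi_{n\ell}(r)g(r)r^2dr,\qquad S_n=[\phi]_{n0}.
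\end{equation}
Scalar products use the measure $r^2dr\,d\hr/4\pi$, so that $\langle n00|\phi\rangle=S_n$. The states $|n\ell m\rangle$ are chosen real, with $\bt$ as the axis. We normalize the amplitude $F(\bt,\br)$ by
\begin{equation}
\frac{d\sigma_{n\ell}}{d\Omega}=\frac{3\sigma_0}{4\pi}\sum_m|\langle n\ell m|F\rangle|^2,\qquad
\sigma_0=\frac{2^{11}\pi^3Z^2}{3ck^7}\,\frac{2\mu}{e^{2\mu}-1}.
\label{norm}
\end{equation}
The shake-up approximation is $F=\et\phi$.

We call a term {\em regular} if it equals $(i/k)^j$ times a real function or operator, which may contain $\ln k$. Products of regular terms are regular. The squared modulus of a regular series contains only even powers of $1/k$. Hence the $k^{-3}$ term of the cross section comes entirely from terms that are not regular, and the regular third-order amplitude need not be calculated.

\section{Amplitudes beyond the shake-up}

\subsection{Absorption near the nucleus}

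At small $x$ we have
\begin{equation}
H=h_1+K+\frac{x\tau}{r^2}+\dots,\qquad K=h+\frac1r .
\label{Hin}
\end{equation}
The third term is treated in Sec.~\ref{omit}. Without it the variables separate. Each spectral component of $K$ gives a one-electron Coulomb problem with initial energy $\epsilon$, final momentum $p$ and Sommerfeld parameter $\nu$, where
$$
\epsilon=E_0-K,\qquad p^2=k^2+2\epsilon,\qquad \nu=Z/p .
$$

Near $x=0$, $r\ne0$, the wave function is $\Psi_a+x\Psi_b$ with real-analytic $\Psi_a$ and $\Psi_b$ \cite{FHHS}. Its partial wave $L$ in electron 1 is thus $x^L$ times a power series. The Schr\"odinger equation gives
\begin{equation}
\Psi=(1-Zx+a_2x^2+a_3x^3+\dots)\phi+x(\bb\cdot\bt)(1-Zx/2+\dots)+\dots,
\label{Psi}
\end{equation}
with $a_2=(Z^2-\epsilon)/3$, $a_3=Z(\epsilon-a_2)/6$ and $\bb=-\hr\chi$. The last dots stand for $L\ge2$. Since $\Psi$ is an $S$ state, each $L$ is accompanied by $\ell=L$ of electron 2.

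In the one-electron problem the source of Eq.~(\ref{src}) is equivalent to $\be\cdot\nabla_1\Psi$. Consider a partial wave $x^{L-1}\sum_jg_jx^jY_L(\bt)$ of this source. Its outgoing amplitude is $-(2/p)(-i)^Le^{i\delta_L}$ times the radial integral with the regular Coulomb function, where $\delta_L=\arg\Gamma(L+1-i\nu)$. We insert a convergence factor $e^{-\lambda x}$ and use
$$
\int_0^\infty e^{-sx}x^{b-1}{}_1F_1(a;b;wx)\,dx=\Gamma(b)s^{a-b}(s-w)^{-a}.
$$
The result is
\begin{equation}
f=-\frac{2^{L+1}}{p^2}\Big(\frac{-i}{p}\Big)^Le^{-\pi\nu/2}\,\Gamma(L+1-i\nu)\,Y_L
\sum_jg_j(-\partial_\lambda)^j\,\frac{e^{2\nu\arctan(\lambda/p)}}{(1+\lambda^2/p^2)^{L+1}}\bigg|_{\lambda=0}.
\label{f}
\end{equation}
The sum is even in $p$ and equals
\begin{equation}
g_0-\frac{2Zg_1+2(L+1)g_2}{p^2}+O(p^{-4}).
\label{mom}
\end{equation}
Also $\Gamma(L+1-i\nu)=\Gamma(1-i\nu)\prod_{j=1}^L(j-i\nu)$. Therefore every partial amplitude is a regular series times the common factor
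\begin{equation}
N(\nu)=e^{-\pi\nu/2}\Gamma(1-i\nu),\qquad |N(\nu)|^2=\frac{2\pi\nu}{e^{2\pi\nu}-1}.
\end{equation}

The initial $s$ wave gives $L=1$, with $g_0=-Z\phi$, $g_1=2a_2\phi$ and $g_2=3a_3\phi$. Equation (\ref{mom}) becomes $-Z[1+2(a_2+\epsilon)/p^2]\phi$. To this accuracy
\begin{equation}
f_s=-\frac{4iZ}{k^2p}N(\nu)(1-i\nu)\Big(1+\frac{2a_2}{k^2}\Big)\et\phi .
\label{fs}
\end{equation}

The initial $p$ wave gives the source
$$
(\be\cdot\bb)\Big(1-\frac{2Zx}3\Big)-\frac{Zx}2\Big[(\bb\cdot\bt)\et-\frac{\be\cdot\bb}3\Big]+O(x^2).
$$
Its $L=0$ part contributes $\frac43ZNp^{-4}(\be\cdot\bb)$ to $f$. Its $L=2$ part contributes $-8ZNp^{-4}$ times the square bracket. In the leading order their sum is
\begin{equation}
f_p=\frac{4ZN}{p^4}\,\be'\cdot\bb,\qquad \be'=\be-2\et\bt .
\label{fp}
\end{equation}
By Eqs.~(\ref{f}) and (\ref{mom}), an initial wave $L\ge2$ contributes at relative order $k^{-L}$.

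To normalize to the flux we multiply $f$ by $p^{1/2}$. We then divide by $-4iZk^{-5/2}N(Z/k)$ and by the phase factor of $1-iZ/k$. The extracted factor gives $\sigma_0$ in Eq.~(\ref{norm}). Since
$$
p^{-1/2}=k^{-1/2}\Big(1+\frac{K-E_0}{2k^2}+\dots\Big),\qquad
\nu=\frac Zk\Big(1+\frac{K-E_0}{k^2}+\dots\Big),
$$
the amplitude leaving this region is
\begin{equation}
F_{\rm in}=\et\Big[1+\frac{7(Z^2+K-E_0)}{6k^2}-\frac{\mu(K-E_0)}{2k^2}\Big]\phi
-\frac ik(\be'\cdot\hr)\chi+\dots
\label{Fin}
\end{equation}
Below order $k^{-4}$ the omitted terms are regular, and those of order $k^{-2}$ have only $\ell=1,2$. The term with $\mu$ comes from $e^{-\pi\nu/2}$ and is not regular.

\subsection{Final state interactions at atomic distances}

For $x\gg1/k$ write the outgoing wave as $u(x)/x$, where $u$ also depends on $\bt$ and $\br$. It obeys
$$
u''+(k^2-q)u=0,\qquad q=2(h+V-E_0-Z/x)+{\bf L}^2/x^2,
$$
with ${\bf L}$ the angular momentum of electron 1. The operator $q$ is real and symmetric. Putting $u'=i\Pi u$ gives $\Pi^2-i\Pi'=k^2-q$, and hence
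$$
\Pi=k-\frac q{2k}-\frac{iq'}{4k^2}+\frac{q''-q^2}{8k^3}+\dots
$$
The flux-normalized function $a=k^{1/2}(1-q/4k^2)u$ then satisfies
\begin{equation}
a'=i\Big(k-\frac q{2k}+\frac{q''-q^2}{8k^3}+\dots\Big)a .
\end{equation}
The $k^{-3}$ term gives a regular contribution, and we do not display it further.

We remove the numerical phase $(k+E_0/k)x+(Z/k)\ln x$ and set
$$
a=e^{-iG/k}F(x),\qquad G=xh-\frac{{\bf L}^2}{2x}.
$$
Since $h$ and ${\bf L}^2$ commute,
\begin{equation}
i\frac{dF}{dx}=\frac1k\,e^{iG/k}Ve^{-iG/k}F .
\label{evol}
\end{equation}
For $1/k\ll x\ll1$, where $V\to1/r$, this solution has the phase $(k+\epsilon/k)x+(Z/k)\ln x+{\bf L}^2/2kx$. That is the phase of the outgoing Coulomb wave of the preceding subsection, up to a numerical constant and regular terms of order $k^{-3}$. Thus $F(0)=F_{\rm in}$. The amplitude in Eq.~(\ref{norm}) is $F(\infty)$, with the numerical Coulomb phase removed.

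Choose $X$ such that $1\ll X\ll k$. For $x<X$ we expand $e^{iG/k}Ve^{-iG/k}=V+(i/k)[G,V]+\dots$, and all terms are regular. The operators $V(x)$ commute with each other, and at large $X$
$$
\int_0^XV\,dx=\ln\frac{2X}{r(1-\tau)}+O(1/X).
$$
Up to a numerical phase and terms in $1/X$, the evolution operator is therefore
\begin{equation}
1+\frac ik\Lambda-\frac{\Lambda^2}{2k^2}+\frac1{k^2}\int_0^X[G,V]\,dx+\dots,
\label{U}
\end{equation}
where
\begin{equation}
\Lambda=\ln r+1+\ln\frac{1-\tau}2=\ln r-\sum_{\ell\ge1}\frac{2\ell+1}{\ell(\ell+1)}P_\ell(\tau).
\label{Lam}
\end{equation}

We need the $k^{-2}$ terms only for final $s$ states. In the commutator only the monopole part $V_0=1/\max(x,r)$ then contributes, and it commutes with ${\bf L}^2$. Using $\int_0^\infty x(V_0-1/x)dx=-r/2$ we obtain
\begin{equation}
\int_0^\infty[G,V_0]\,dx=-\frac12[h,r]=\frac12\Big(\frac d{dr}+\frac1r\Big).
\label{comm}
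\end{equation}
By Eq.~(\ref{Lam}), the averages of $\Lambda^2$ and $\Lambda\hr$ over $\hr$ are $\ln^2r+1$ and $-\bt/2$. Since $\be'\cdot\bt=-\et$, the product of the first-order terms of Eqs.~(\ref{Fin}) and (\ref{U}) has the $s$ component $\et\chi/2k^2$. In this process the ISI puts electron 2 into a $p$ state and the FSI returns it to an $s$ state.

The regular part of the amplitude is thus $\sum_j(i/k)^jF_j$, with real $F_j$ and
\begin{align}
F_0&=\et\phi,\qquad F_1=\et\Lambda\phi-(\be'\cdot\hr)\chi,\label{F1}\\
-F_2\big|_{\ell=0}&=\frac{\et}2\Big[\frac73(Z^2+K-E_0)\phi+\phi'+\frac\phi r+\chi-(\ln^2r+1)\phi\Big].\label{F2}
\end{align}

\subsection{Final state interactions at large distances}

For $x>X$ we have $V-1/x=z/x^2+O(x^{-3})$, with $z=r\tau$. Take the matrix element between eigenstates $a,b$ of $h$, and put $\Delta=(\epsilon_a-\epsilon_b)/k$. The first-order solution of Eq.~(\ref{evol}) is
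\begin{equation}
-\frac ikz_{ab}\int_X^\infty\frac{e^{i\Delta x}}{x^2}dx
=-\frac ikz_{ab}\Big[\frac1X+i\Delta\big(1-\gamma_E-\ln|\Delta X|\big)-\frac\pi2|\Delta|+\dots\Big].
\label{far}
\end{equation}
Here $\gamma_E$ is Euler's constant, and the dots stand for higher powers of $i\Delta X$ divided by $X$. All terms except the one with $|\Delta|$ are regular. They cancel the dependence of Eq.~(\ref{U}) on $X$. The remaining term multiplies the amplitude by
\begin{equation}
1+\frac{i\pi}{2k^2}{\cal D},\qquad {\cal D}_{ab}=|\epsilon_a-\epsilon_b|\,z_{ab}.
\end{equation}

For a multipole of order $j$ the corresponding term is proportional to $|\Delta|\Delta^{j-1}/k$. The quadrupole therefore contributes at order $k^{-3}$, and only to $\ell=2$. Two interactions at $x\sim k$ give $O(k^{-4})$. So does the part ${\bf L}^2/2x$ of $G$, since ${\bf L}^2/kx\sim k^{-2}$ there.

\subsection{Remaining contributions}\label{omit}

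{\em The electric field at the nucleus.} At $x\sim1/k$ the term $x\tau/r^2$ of Eq.~(\ref{Hin}) is of order $k^{-3}$ relative to the energy $k^2$. Its effect at larger $x$ is included in Eq.~(\ref{evol}), and the matching may produce $\ln k$. Acting on $\phi$ it gives only $\ell=1$. Any other $\ell$ costs a further power of $1/k$.

{\em Close collisions.} The expansion (\ref{U}) must be checked for large virtual momentum transfers $Q$. The net transfer is of atomic size, because it is limited by $\phi$ and $\psi_{n\ell}$. A collision with large $Q$ lasts for a time $1/kQ$ and involves an energy $Q^2$, so each commutator with $G$ costs a factor $Q/k$. A term with $m\ge2$ interactions and $j$ commutators then behaves as
$$
k^{-m}\int d^{2m-2}Q\;Q^{-2m}(Q/k)^j\sim k^{-m-j}\int dQ\,Q^{j-3}.
$$
This converges at large $Q$ for $m+j\le3$. The region $Q\sim k$ first contributes at order $k^{-4}$.

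{\em Exchange.} Here the electron that absorbed the photon gives its momentum to the other one. In the leading order this is the contact interaction $\pm4\pi k^{-2}\delta(\br_1-\br_2)$ \cite{Och}, with the upper sign for singlets. Inserted into Eq.~(\ref{evol}), it gives a regular term of order $k^{-3}$. Corrections to it are $O(k^{-4})$.

{\em Triple coalescence.} Confining electron 2 to $r\sim1/k$ costs a volume factor $k^{-3}$. This region adds something new only if electron 2 interacts while it is there, which costs another factor $1/k$. The Fock logarithms in $\Psi$ do not change these powers.

Collecting all terms, we have
\begin{equation}
F=\sum_{j=0}^3\Big(\frac ik\Big)^jF_j+\frac{i\pi}{2k^2}{\cal D}\Big(F_0+\frac ikF_1\Big)
-\frac{\mu}{2k^2}(K-E_0)F_0+\frac{\widetilde F}{k^3}+O(k^{-4}),
\label{F}
\end{equation}
where $\widetilde F$ has only $\ell=1,2$. The amplitudes for $\ell\ge1$ start at order $1/k$, so $\widetilde F$ affects the cross sections only at order $k^{-4}$.

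\section{The ratios}

The operator ${\cal D}$ enters through two sums. With $d_{ab}=\int\psi_{a0}\psi_{b1}r^3dr$, they are
$$
D_{n0}=\sum_m|\epsilon_m-\epsilon_n|\,d_{nm}[\theta]_{m1},\qquad
D_{n1}=\sum_m|\epsilon_m-\epsilon_n|\,d_{mn}S_m ,
$$
where the continuum is included. Write $|\epsilon_m-\epsilon_n|=\epsilon_m-\epsilon_n+2\max(\epsilon_n-\epsilon_m,0)$. The first part is summed by closure, using $[z,h]=\partial_z$. Only finite sums remain:
\begin{align}
D_{n0}&=\Big[\theta'+\frac{2\theta}r\Big]_{n0}+2\sum_{m=2}^{n-1}(\epsilon_n-\epsilon_m)d_{nm}[\theta]_{m1},\nonumber\\
D_{n1}&=[\phi']_{n1}+2\sum_{m=1}^{n-1}(\epsilon_n-\epsilon_m)d_{mn}S_m .
\end{align}
We also need the $p$ component of $F_1$. With $\be_\perp=\be-\et\bt$, Eqs.~(\ref{Lam}) and (\ref{F1}) give
\begin{equation}
F_1\big|_{\ell=1}=-\et\,\tau\,\theta-(\be_\perp\cdot\hr)\chi .
\label{F1p}
\end{equation}

\subsection{Final $s$ states}

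In this case $\langle n00|{\cal D}F_0\rangle=0$ and $\langle n00|{\cal D}F_1\rangle=-\et D_{n0}/3$. Squaring Eq.~(\ref{F}) and using Eqs.~(\ref{F1}) and (\ref{F2}), we find
\begin{equation}
\frac{\sigma_{n0}}{\sigma_0}=S_n^2\Big\{1+\frac1{k^2}\Big[\frac73(Z^2-E_0)-1+X_n+\mu(E_0+Y_n)\Big]\Big\}+O(k^{-4}),
\label{sig}
\end{equation}
where
\begin{align}
X_n&=\frac73\kappa_n+\frac{[\phi'+\phi/r+\chi]_{n0}}{S_n}
+\frac{[\phi\ln r]_{n0}^2}{S_n^2}-\frac{[\phi\ln^2r]_{n0}}{S_n},\nonumber\\
Y_n&=-\kappa_n+\frac{D_{n0}}{3ZS_n},\qquad
\kappa_n=\frac{\langle n00|K|\phi\rangle}{S_n}=\epsilon_n+\frac{[\phi/r]_{n0}}{S_n}.
\label{XY}
\end{align}
We assume $S_1\neq0$. If some other $S_n$ vanishes, the products should be multiplied out first. The coefficients in Eq.~(\ref{main}) are
\begin{equation}
A_n=\frac{S_n^2}{S_1^2},\qquad B_{n0}=A_n(X_n-X_1),\qquad C_{n0}=A_n(Y_n-Y_1).
\label{Rs}
\end{equation}

\subsection{Final $p$ states}

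Now $\langle n10|{\cal D}F_0\rangle=\et D_{n1}/\sqrt3$. This term is in phase with $F_1$, while $F_2$ is not. Let $\vartheta$ be the angle between $\be$ and $\bt$. Equation (\ref{F1p}) gives
\begin{equation}
\frac{d\sigma_{n1}}{d\Omega}=\frac{\sigma_0}{4\pi k^2}\big[P_n\cos^2\vartheta+[\chi]_{n1}^2\sin^2\vartheta+O(k^{-2})\big],\qquad
P_n=[\theta]_{n1}^2-\frac\pi k[\theta]_{n1}D_{n1}.
\end{equation}
Integrating over the angles, we obtain
\begin{equation}
B_{n1}=\frac{[\theta]_{n1}^2+2[\chi]_{n1}^2}{3S_1^2},\qquad
C_{n1}=-\frac{[\theta]_{n1}D_{n1}}{3ZS_1^2}.
\label{Rp}
\end{equation}
The asymmetry parameter is
\begin{equation}
\beta_{n1}=2\,\frac{P_n-[\chi]_{n1}^2}{P_n+2[\chi]_{n1}^2}+O(k^{-2}).
\end{equation}
Its deviation from 2 at high energies is due to the ISI alone.

\subsection{Final states with $\ell\ge2$}

Here ${\cal D}F_0$ does not contribute, and Eq.~(\ref{Lam}) gives
\begin{equation}
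B_{n\ell}=\frac{2\ell+1}{\ell^2(\ell+1)^2}\,\frac{[\phi]_{n\ell}^2}{S_1^2},\qquad C_{n\ell}=0 .
\label{Rl}
\end{equation}
This $B_{n\ell}$ is the result of \cite{D}. The vanishing of $C_{n\ell}$ shows that its relative error is of order $k^{-2}$, up to logarithms.

\subsection{Comparison with earlier equations}

The amplitudes and Eqs.~(45)--(49) of the arXiv version of \cite{D} can be written in our notation by using Eq.~(\ref{Psi}). Up to terms independent of $n$, they correspond to
\begin{equation}
X_n\to X_n-\frac83\kappa_n-\frac{[2\phi/r+\chi]_{n0}}{S_n},\qquad Y_n\to-\epsilon_n .
\end{equation}
Its Eqs.~(36) and (42) give $B_{n1}=[\theta-\chi]_{n1}^2/3S_1^2$, and there is no $C_{n1}$.

The term $8\kappa_n/3$ and the change in $B_{n1}$ come from Coulomb distortion of the outgoing wave near the nucleus. In the velocity form this distortion does not reduce to a common factor. The term $2\phi/r$ reflects the dependence of the absorption amplitude on the momentum transferred in the FSI. The term $\chi$ is the product of ISI and FSI found above.

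The one-electron problem gives a first test. For a hydrogenlike $s$ state, Eq.~(\ref{fs}) yields a cross section proportional to
$$
\psi^2(0)\,k^{-7}|N(\nu)|^2\Big[1+\frac{7(Z^2-\epsilon)}{3k^2}\Big].
$$
In the exact cross sections \cite{BS} the bracket is replaced by $(p/k)e^{4\nu\arctan\nu}$ for $1s$, and by $(p/k)(1+3Z^2/4k^2)e^{4\nu\arctan(\nu/2)}$ for $2s$. These expand as $1+7Z^2/2k^2$ and $1+21Z^2/8k^2$, as required. The prescription of \cite{D} would give $-1/3$ instead of $7/3$ for the coefficient of $-\epsilon/k^2$.

The total cross section gives a second test. The flux is conserved outside the inner region, so the total is fixed by the norm of $F_{\rm in}$. Put $I_0=\langle\phi|\phi\rangle$, $I_K=\langle\phi|K-E_0|\phi\rangle$ and $I_\chi=\langle\chi|\chi\rangle$. Expanding $\sigma_0$ as well, we find
\begin{equation}
k^7\sigma_{\rm tot}\propto(1-\mu)I_0+\frac1{k^2}\Big[\frac{7+\pi^2}3Z^2I_0+\frac73I_K+I_\chi\Big]
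-\frac{\mu}{k^2}\Big[\frac73Z^2I_0+\frac{10}3I_K+I_\chi\Big].
\end{equation}
The Bethe logarithm integrand contains the Stieltjes transform of $\omega^3\sigma_{\rm tot}$. Under this transform the two brackets reproduce the coefficients $f_{7/2}$ and $f_{4l}$ in Eqs.~(22) and (23) of \cite{Sil}, which were obtained by a different method. A third test is given in Sec.~\ref{mainline}.

\section{The case of helium}

For an estimate we use the six-term function of Hylleraas \cite{Hy,BS} with rounded parameters,
$$
\Psi\propto e^{-1.818s}\big(1+0.353r_{12}+0.128t^2-0.101s+0.033s^2-0.032r_{12}^2\big),
$$
where $s=r_1+r_2$ and $t=r_1-r_2$. Apart from normalization,
$$
\phi=e^{-1.818r}(1+0.252r+0.129r^2),\qquad \chi=e^{-1.818r}(0.353-0.064r).
$$
All the integrals are elementary, and their values are listed in Table~\ref{T1}. They give $A_2=0.049$, which is 2\% above the accurate value $0.048$ \cite{D}. The other coefficients, shown in Table~\ref{T2}, may be more sensitive to the trial function.

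We find $B_{20}<0$, so the $2s$ ratio approaches its limit from below. The two parts of $C_{20}$ nearly cancel: the Stobbe factor gives $0.061$ and the dipole tail gives $-0.056$. The positive $1/\omega$ correction to $R_2$ is due to the $2p$ state. With the same trial function the $p$-state formula of \cite{D} gives $B_{21}=0.23$, against our $0.30$. The value tabulated there is $0.130$, and we have not traced this further difference.

The truncated series should not be used for helium below about 1~keV. At 900~eV it gives $R_2-A_2\approx1\times10^{-3}$. The coefficients of \cite{D}, which were reported to agree with the data in this region, give $4\times10^{-3}$. At such energies the omitted terms are comparable to the partly cancelling ones we keep. For example, the logarithm in Eq.~(\ref{far}) adds a positive term of order $k^{-4}\ln^2k$ to $R_{21}$. Exchange also raises the $1s\to2s$ FSI amplitude, by the fraction $9Z^2/4k^2$ at large $Z$. We therefore claim the asymptotic coefficients, but not a description of the existing helium data.

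\section{$Z$ dependence}

\subsection{Satellites at large $Z$}

For the ground state at $Z\to\infty$ the coefficients can be found without a trial function. In this subsection all radial functions and brackets refer to unit charge, and $n\ge2$. Define
$$
\delta_n=\frac12\Big(1-\frac1{n^2}\Big),\quad v_n=[\psi_{10}/r]_{n0},\quad
u_n=[\psi_{10}\ln r]_{n0},\quad w_n=[\psi_{10}]_{n1}.
$$
Let $s_n$ and $\chi_n$ be the limits of $ZS_n/S_1$ and $[\chi]_{n1}/S_1$, the latter ratio being taken in atomic units. Put $\theta_n=3w_n/2-\chi_n$. Keeping the terms of order $Z^2$ in $X_n$ and $Y_n$, we obtain from Eqs.~(\ref{Rs}) and (\ref{Rp})
\begin{gather}
Z^2A_n=s_n^2,\qquad B_{n0}=u_n^2+\frac73\delta_ns_n^2+\frac{10}3s_nv_n,\qquad C_{n0}=-s_n(\delta_ns_n+v_n),\nonumber\\
B_{n1}=\frac{\theta_n^2+2\chi_n^2}3,\qquad C_{n1}=-\frac{\theta_nw_n}3 .
\label{bigZ}
\end{gather}

To find $s_n$ and $\chi_n$, project the first-order Schr\"odinger equation on $\psi_{n\ell}(r)P_\ell(\tau)$. This gives
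$$
\Big(h_1+\frac{\gamma^2}2\Big)y_\ell(x)P_\ell=-V_{n\ell}(x)e^{-x}P_\ell,\qquad
V_{n\ell}=\Big[\psi_{10}\,\frac{r_<^\ell}{r_>^{\ell+1}}\Big]_{n\ell},
$$
where $\gamma^2=2-1/n^2$, and $r_<$ and $r_>$ are the smaller and larger of $x$ and $r$. With $\eta=1/\gamma$, the decaying reduced radial solution that behaves as $x^{-\ell}$ at the origin is
$$
g_\ell(x)=\frac{(2\gamma)^{2\ell+1}}{(2\ell)!}\,x^{\ell+1}\int_0^\infty e^{-\gamma x(1+2s)}s^{\ell-\eta}(1+s)^{\ell+\eta}ds .
$$
Green's identity gives
\begin{equation}
s_n=y_0(0)=-2\int_0^\infty g_0V_{n0}\,e^{-x}x\,dx,\qquad
\chi_n=-y_1'(0)=\frac23\int_0^\infty g_1V_{n1}\,e^{-x}x\,dx .
\end{equation}

For $n=2$ we have $v_2=4\sqrt2/27$, $u_2=-16\sqrt2/81$ and $w_2=16\sqrt6/81$. With $\rho=3x/2$, the potentials are
$$
V_{20}=v_2(1+\rho)e^{-\rho},\qquad
V_{21}=\frac{128\sqrt6}{243x^2}\Big[1-e^{-\rho}\Big(1+\rho+\frac{\rho^2}2+\frac{\rho^3}8\Big)\Big].
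$$
We integrate over $x$ and substitute $\zeta=s/(1+s)$. With $\gamma=\sqrt7/2$, $T=\frac52+\gamma-(\frac52-\gamma)\zeta$ and $U=1+\gamma+(\gamma-1)\zeta$, this yields
\begin{align}
s_2&=-\frac{16\sqrt2\,\gamma}{27}\int_0^1\zeta^{-\eta}\Big[\frac{2(1-\zeta)}{T^3}+\frac{9(1-\zeta)^2}{T^4}\Big]d\zeta=-0.3019,\nonumber\\
\chi_2&=\frac{256\gamma^3}{9\sqrt6}\int_0^1\zeta^{1-\eta}\Big[\frac{1-\zeta}{U^2T^3}+\frac{9(1-\zeta)^2}{2UT^5}\Big]d\zeta=0.0665 .
\end{align}
The numbers follow by expanding the denominators in $\zeta$; the series converge geometrically, with ratio $0.31$. Thus at large $Z$
\begin{equation}
R_{20}\simeq\frac{0.0911}{Z^2}-\frac{0.053-0.029\mu}{k^2},\qquad
R_{21}\simeq\frac{0.148-0.106\mu}{k^2}.
\end{equation}
The first term is close to the earlier value $0.092/Z^2$ quoted in \cite{D}. Both corrections to $R_{20}$ have signs opposite to those of \cite{D}; see Table~\ref{T2}.

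\subsection{The main line}\label{mainline}

Mikhailov, Nefiodov and Plunien \cite{MNP} evaluated all the first-order diagrams for $\sigma_{10}$, including exchange. They wrote
$$
\sigma_{10}=2\sigma_H\Big(\omega+\frac{5Z}8\Big)\Big\{1+\frac1Z\Big[\frac{5Z^2}{4k^2}+a_1(\xi)\Big]\Big\}
$$
and tabulated $a_1$. Here $\sigma_H$ is the hydrogenlike cross section, $\xi$ is $Z$ divided by the photoelectron momentum, and $a_1(0)=-\frac{19}{16}+\frac34\ln2$.

To the same order, Eq.~(\ref{sig}) has $\kappa_1-E_0=Z^2/2+3Z/8$, while $[\phi'+\phi/r]_{10}$ vanishes. The other terms in $X_1$ and $Y_1$ are of higher order in $1/Z$. Hence
$$
\frac{\sigma_{10}}{2\sigma_H(\omega)}=1+\frac1Z\Big[a_1(0)+\frac38\Big(\frac73-\pi\xi\Big)\xi^2+O(\xi^4)\Big].
$$
Using $d\ln\sigma_H/d\ln\omega=-7/2+\pi\xi/2+O(\xi^2)$, we predict
\begin{equation}
a_1(\xi)=a_1(0)+4\xi^2-\pi\xi^3+O(\xi^4).
\label{a1}
\end{equation}
Table~\ref{T3} compares this with the values of \cite{MNP}. The difference is about $2\xi^4$, in accordance with the order of our remainder.

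This test is sensitive to the new terms. Without $\phi/r$ in $X_1$, the coefficient 4 would be 3. With $\epsilon_1$ in place of $\kappa_1$ in $Y_1$, the cubic term would vanish. None of the three tests probes the operator ${\cal D}$, which drops out of the total cross section and enters the main line only at order $1/Z^2$.

\section{Summary}

We have derived the ratios $R_{n\ell}$ for two-electron atoms and ions through order $\omega^{-3/2}$, for all $n$, $\ell$ and $Z$. The coefficients, Eqs.~(\ref{Rs}), (\ref{Rp}) and (\ref{Rl}), require only radial integrals of $\phi$ and $\chi$. They can be evaluated with existing accurate wave functions.

At order $1/\omega$ we confirmed the result of \cite{D} for $\ell\ge2$ and supplied the missing terms for $s$ and $p$ states. At order $\omega^{-3/2}$ we found two mechanisms. The Stobbe factor depends on the Hamiltonian of an ion with nuclear charge $Z-1$, and the dipole tail of the FSI transfers probability between $s$ and $p$ states. There is no such term for $\ell\ge2$.

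At large $Z$ the $2s$ ratio approaches its shake-up limit from below, and our estimate gives the same behavior for helium. A quantitative account of helium at a few hundred eV requires at least the next order, $\omega^{-2}$, where exchange, close collisions and the triple coalescence first contribute.

\begin{table}[h]
\caption{Integrals for helium with the unnormalized trial functions $\phi$ and $\chi$. In addition, $[\theta]_{21}=0.2485$, $[\chi]_{21}=0.0288$ and $D_{21}=0.2450$.}\label{T1}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$n$&$S_n$&$\kappa_n$&$[\phi'+\phi/r+\chi]_{n0}/S_n$&$D_{n0}/S_n$&$X_n$&$Y_n$\\ \hline
1&$0.2651$&$-0.265$&$0.497$&$2.536$&$-0.52$&$0.69$\\
2&$-0.0586$&$-1.522$&$-2.456$&$-4.305$&$-3.05$&$0.80$\\ \hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Coefficients of Eq.~(\ref{main}) for $n=2$, and the limiting asymmetry parameter of the $2p$ line.}\label{T2}
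\begin{tabular}{|l|c|c|c|c|c|c|}\hline
&$Z^2A_2$&$B_{20}$&$C_{20}$&$B_{21}$&$C_{21}$&$\beta_{21}$\\ \hline
He, this work (trial function)&0.196&$-0.12$&$0.006$&0.30&$-0.14$&1.9\\
He, Ref.~\cite{D}&0.191&$0.193$&$-0.072$&0.130&--&--\\ \hline
$Z\to\infty$, this work&0.0911&$-0.053$&$0.029$&0.148&$-0.106$&1.94\\
$Z=10$, Ref.~\cite{D}&0.104&$0.104$&$-0.039$&0.144&--&--\\ \hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The function $a_1(\xi)$ for the main line.}\label{T3}
\begin{tabular}{|l|c|c|c|c|}\hline
$\xi$&0.05&0.1&0.2&0.3\\ \hline
Eq.~(\ref{a1})&$-0.6580$&$-0.6308$&$-0.5328$&$-0.3925$\\
Ref.~\cite{MNP}&$-0.6580$&$-0.6309$&$-0.5362$&$-0.4087$\\ \hline
\end{tabular}
\end{table}

\end{document}
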